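# A Kalman-Type Characterization of Structurally Flat Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems obtained by connecting a linear system with static nonlinear blocks. This description covers arbitrary sparsity patterns, Lur'e systems and neural networks. For nondegenerate blocks, which are generic, we give necessary and sufficient conditions for flatness, for any number of inputs and without restricting the order of the flat outputs. The test is a Kalman-type recursion that involves only the linear part. If it succeeds, the system is triangular in linear coordinates and has a linear flat output. If it fails, the system is nowhere linearizable by dynamic feedback.

## 1. Introduction

Flatness, introduced by Fliess, Lévine, Martin and Rouchon (1995), reduces motion planning and tracking to the choice of free functions. A system

$$\dot x=f(x,u)\tag{1}$$

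with $n$ states and $m$ inputs is flat if $x$ and $u$ can be recovered, without integration, from $m$ functions of $x,u,\dot u,\dots$ and their time derivatives. The main obstacle to deciding this property is that the order of these functions is not known in advance. Published criteria therefore treat special classes, such as single-input systems (Charlet et al., 1989) and two-input driftless systems (Martin and Rouchon, 1994), or they prescribe the size of the linearizing feedback (Nicolau and Respondek, 2017).

Many constructive results rest on structurally flat triangular forms. Their flatness follows from the way the variables enter the equations, whatever the particular functions are. Gstöttner, Kolar and Schöberl (2020) characterize such a form built on the extended chained form, and Hartl et al. (2025, 2026) give forms for two and three inputs. The work closest to ours is that of Kaminski and Ollivier (2022), who unify many triangular forms through Jacobi's bound and test combinatorially for flat outputs among the system variables. Graph-theoretic methods for consensus networks appear in Zelazo and Faulwasser (2026).

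Triangular forms give sufficient conditions for flatness. They leave open whether other structures also force flatness, possibly through outputs of high order. For controllability, the structural question was settled by Lin (1974) and by Corfmat and Morse (1976). For flatness, Rouchon (1995) treated generic systems without structure, but to our knowledge no criterion is known for an arbitrary prescribed structure.

We give such a criterion. The structure is an arbitrary linear system connected to static nonlinear blocks. Under a nondegeneracy condition on the blocks alone, flatness, dynamic feedback linearizability and the existence of a linear flat output are all equivalent to one rank condition (Theorem 4.3). Hence every structurally flat system of this kind is triangular. When the condition fails, the same computation yields a subsystem that is invariant under dynamic equivalence (Theorem 4.4). We do not solve the flatness problem for degenerate blocks, which include products of variables (Remark 2).

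## 2. Notation

All maps are smooth. The jet space of (1) has the coordinates $x,u,\dot u,\ddot u,\dots$. A function on it depends on finitely many coordinates, and a dot denotes its total time derivative. We regard $m$ free functions as a system with $m$ inputs and no state.

Two systems are *equivalent* if there are mutually inverse maps between open subsets of their jet spaces that take trajectories to trajectories. They are *static feedback equivalent* if a local diffeomorphism of the state spaces matches their admissible velocities. A system is *flat* if it is equivalent to $m$ free functions, which then form a flat output.

A system is *dynamic feedback linearizable* if, after adding a compensator $\dot\zeta=\alpha(x,\zeta,v)$, $u=\beta(x,\zeta,v)$, it is locally static feedback equivalent to a controllable linear system. Flat systems have this property (Fliess et al., 1999).

A *parameterization* is a map $(x,u)=\Psi(\eta,\dot\eta,\dots)$, defined on an open set of jets of any number of free functions, which takes curves to trajectories and whose $x$-component is a submersion. A dynamic feedback linearizable system has one, obtained from the Brunovsky form.

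We write $x^{>i}=(x^{i+1},\dots,x^n)$. A statement holds for *generic* $\Lambda$ if it holds outside a proper algebraic subset of the values of $\Lambda$.

## 3. Known Results

We use three results from the literature. The first is the argument behind the ruled manifold criterion of Sluis (1993) and Rouchon (1995). Short proofs of the first two are included in Appendix A.

**Theorem 3.1.** *Let $X$ be a vector-valued function on an open subset of the jet space of a system $\dot\xi=g(\xi,v)$. Suppose that the partial derivatives of $X$ with respect to $v,\dot v,\dots$ do not all vanish identically. Then this subset contains a curve, with parameter $s$, along which $X$ is constant and $\dot X=a+sb$, with constant vectors $a$ and $b\neq0$.*

The second is a form of the theorem of Rado (1942) on independent representatives.

**Lemma 3.2.** *Let $w_j$ and $z_{ja}$ be finitely many vectors of a real vector space, and put $r_j(\Lambda)=w_j-\sum_a\Lambda_{ja}z_{ja}$. Let $I$ be a minimal set of indices such that the $r_j(\Lambda)$, $j\in I$, are linearly dependent for generic $\Lambda$. Then the vectors $w_j,z_{ja}$ with $j\in I$ span a space of dimension $|I|-1$.*

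The third is needed only for one family of examples.

**Theorem 3.3** (Ax, 1971). *Let $\ell_1,\dots,\ell_N\in\mathbb R[[s]]$, $N\ge1$, be linearly independent over $\mathbb Q$ modulo constants. Then the field generated by the $\ell_i$ and the $e^{\ell_i}$ has transcendence degree at least $N+1$ over $\mathbb R$.*

## 4. Linear Systems with Nonlinear Blocks

We study systems of the form

$$\dot x=Ax+Bu+Gw,\qquad w^j=\varphi_j(z_j),\qquad z_j=C_jx+D_ju+H_jw,\qquad j=1,\dots,q.\tag{2}$$

Each block $\varphi_j$ is a scalar function of $z_j\in\mathbb R^{d_j}$, and $H_jw$ involves only $w^1,\dots,w^{j-1}$. Eliminating $w$ therefore gives a system (1). The constant matrices form the *linear part* and are arbitrary. They record which variables enter which nonlinearity, together with all integrators and linear couplings.

We fix an open set $\mathcal U$ of arguments $z=(z_1,\dots,z_q)$. The system is considered on the open set $\mathcal D$ of those $(x,u)$ for which $z\in\mathcal U$, and we assume $\mathcal D\neq\emptyset$.

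**Definition 4.1.** For a nonempty set $I\subset\{1,\dots,q\}$, an *$I$-curve* is a curve

$$s\mapsto\big(z_j(s),\varphi_j(z_j(s))\big)_{j\in I}$$

with $z_j'(s)\neq0$ for every $j\in I$, whose arguments are components of points of $\mathcal U$. The blocks are *nondegenerate* on $\mathcal U$ if no $I$-curve, for any $I$, lies in an affine subspace of dimension $|I|$.

The product of the graphs indexed by $I$ has codimension $|I|$, so one expects it to meet such a subspace only in isolated points. The definition is modelled on the dimension inequalities for generic functions in Zilber (2002). It does not involve the linear part.

A single block of one variable is nondegenerate exactly when it is affine on no interval. For two such blocks, one needs in addition that no arc of one graph is an affine image of an arc of the other. In general we have the following proposition, proved in Appendix A.

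**Proposition 4.2.** *Let $d=\sum_jd_j$ and $\nu=(q+1)d+1$.*

1. *For arbitrary $\varphi_1,\dots,\varphi_q$, the blocks $\varphi_j+p_j$ are nondegenerate on the product of their domains for almost all polynomials $p_j$ of degree at most $\nu$.*
2. *Let all $d_j=1$, and let $\sigma$ be arbitrary. For almost every polynomial $p$ of degree less than $q(\nu+1)$, the identical blocks $\varphi_j=\sigma+p$ are nondegenerate on the set where $z_1,\dots,z_q$ are pairwise distinct.*
3. *The power laws $\varphi_j=\prod_a(z_j^a)^{\alpha_{ja}}$ are nondegenerate on the positive orthant if the exponents are algebraically independent over $\mathbb Q$.*

As a motivating example, take a function $\sigma$ that is affine on no interval, a constant $c$, and the system

$$\begin{aligned}
\dot x^1&=x^4+x^5, & \dot x^4&=u^1,\\
\dot x^2&=\sigma(x^4)+x^5, & \dot x^5&=u^2,\\
\dot x^3&=x^1-cx^2+x^5.
\end{aligned}\tag{3}$$

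It is not static feedback linearizable. We show in Section 5 that it is flat exactly when $c\ne1$.

### 4.1. Characterization of flatness

Let $\Lambda=(\Lambda_1,\dots,\Lambda_q)$ be a tuple of row vectors $\Lambda_j\in\mathbb R^{d_j}$. Replacing each block in (2) by $w^j=\Lambda_jz_j$ gives a linear system $\dot x=A_\Lambda x+B_\Lambda u$, whose coefficients are polynomial in $\Lambda$. For $\Lambda_j=\mathrm D\varphi_j(z_j)$, these matrices are the Jacobians of $f$.

For a subspace $S\subset\mathbb R^n$, define

$$V_\Lambda(S)=S+A_\Lambda S+\operatorname{im}B_\Lambda,\qquad S^+=\{\,b\in\mathbb R^n:\ b\in V_\Lambda(S)\text{ for generic }\Lambda\,\}.$$

Thus $S^+$ is the largest fixed subspace contained in the generic $V_\Lambda(S)$. It contains $S$, and $S\subset\tilde S$ implies $S^+\subset\tilde S^+$. The sequence

$$S_0=0,\qquad S_{i+1}=S_i^+\tag{4}$$

is increasing, so $S_n^+=S_n$.

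**Theorem 4.3.** *Let the blocks of (2) be nondegenerate on $\mathcal U$. The following statements are equivalent.*

- *(a) $S_n=\mathbb R^n$.*
- *(b) The system is flat on an open dense subset of $\mathcal D$, with a flat output that is linear in $(x,u)$ and depends only on the linear part.*
- *(c) The system is flat at some point.*
- *(d) The system is dynamic feedback linearizable on some open set.*
- *(e) The system has a parameterization.*

Without blocks, (4) is Kalman's sequence and (a) is controllability. Iterating $S\mapsto V_\Lambda(S)$ for one generic $\Lambda$ tests structural controllability. Flatness differs in one respect: at every step, only the directions that do not move with the slopes $\Lambda$ are retained.

When (a) fails, the quotient by $S_n$ contains the whole obstruction. Let $k=\dim S_n$, and let $\pi:\mathbb R^n\to\mathbb R^n/S_n$ be the projection.

**Theorem 4.4.** *Let the blocks of (2) be nondegenerate on $\mathcal U$. Near every point of an open dense subset of $\mathcal D$, the pairs $(\pi x,\pi f(x,u))$ form a manifold $\mathcal C$. It defines a control system with $n-k$ states and $r\le m$ inputs, called the* core*. There, (2) is equivalent to the product of its core with $m-r$ free functions.*

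*Near such points, every equivalence between two systems (2) with nondegenerate blocks induces a static feedback equivalence between their cores.*

**Remark 1.** The test uses only linear algebra, and $S^+$ is the intersection of the spaces $V_\Lambda(S)$ for $n+1$ generic values of $\Lambda$. Indeed, a vector outside $S^+$ lies outside $V_\Lambda(S)$ for generic $\Lambda$. Each new value therefore lowers the dimension of the intersection until $S^+$ is reached. The whole test needs polynomially many arithmetic operations.

**Remark 2.** Nondegeneracy cannot be dropped. The system $\dot x^1=u^1$, $\dot x^2=u^2$, $\dot x^3=u^1u^2$ is flat (Gstöttner et al., 2020), although $S_n=0$. Its block is degenerate because its graph contains lines. For the same reason, the necessity of (a) does not extend to control-affine systems with state-dependent input directions. Such systems can be flat because of the special form of their nonlinearities.

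### 4.2. Determining flat outputs

Choose a basis $e_1,\dots,e_k$ of $S_n$ adapted to $S_1\subset S_2\subset\cdots$, and extend it to a basis of $\mathbb R^n$. From here to the end of Section 4, $x^1,\dots,x^n$ are the corresponding coordinates. By monotonicity,

$$e_i\in\operatorname{span}\{e_1,\dots,e_{i-1}\}^+,\qquad i=1,\dots,k.\tag{5}$$

For $0\le i\le k$, let $\rho_i$ be the generic rank of

$$(x,u)\mapsto\big(x^{>i},\,(A_\Lambda x+B_\Lambda u)^{>i}\big).\tag{6}$$

For $i\ge1$, let $\rho_i'$ be the generic rank after appending the component $x^i$. Put

$$Y=\{\,i\le k:\ \rho_i'=\rho_i+1\,\}.$$

Choose $n+m-\rho_0$ components $\tilde u$ of $u$ such that $(x,u)\mapsto(x,A_\Lambda x+B_\Lambda u,\tilde u)$ is injective for generic $\Lambda$. The free functions of Theorem 4.4 are

$$y=\big((x^i)_{i\in Y},\ \tilde u\big).\tag{7}$$

If $k=n$, then (7) is a flat output, and the state equations take the structurally flat triangular form

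$$x^i=g_i(x^{>i},\dot x^{>i}),\qquad i\notin Y.\tag{8}$$

We call a point of $\mathcal D$ *regular* if all the linear maps above attain their generic ranks at $\Lambda_j=\mathrm D\varphi_j(z_j)$. The construction is valid at every regular point, for arbitrary blocks. Nondegeneracy will show that regular points are dense.

### 4.3. Proof of Theorems 4.3 and 4.4

Let $E=\mathbb R^{n+m+q}$ be the space of triples $(x,u,w)$. We regard $x,u,w^j,z_j$ and $F=Ax+Bu+Gw$ as linear maps on $E$. Put

$$r_j(\Lambda)=w^j-\Lambda_jz_j,\qquad T_\Lambda=\bigcap_j\ker r_j(\Lambda).$$

The equations $w^j=\varphi_j(z_j)$ define a manifold $\mathcal M\subset E$, which is a graph over $\mathcal D$. Its tangent space at $\xi$ is $T_\xi=T_\Lambda$ with $\Lambda_j=\mathrm D\varphi_j(z_j(\xi))$. In this notation,

$$V_\Lambda(S)=S+F\big(\{v\in T_\Lambda:\ x(v)\in S\}\big).\tag{9}$$

Nondegeneracy enters through two lemmas. The first says that the only straight lines among the velocities of a quotient have directions found by the recursion.

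**Lemma 4.5.** *Let $S^+=S$, and let $\pi$ be the projection onto $\mathbb R^n/S$. There is no curve in $\mathcal D$ along which $\pi x$ is constant and $\pi f(x,u)=a+sb$ with $b\ne0$.*

*Proof.* Suppose that there is one, and lift it to a curve $\gamma$ in $\mathcal M$. After passing to a subinterval, each $z_j$ is either constant along $\gamma$ or has a nowhere vanishing derivative. Let $J$ be the set of indices of the second kind. For $j\notin J$, the value $w^j$ is constant as well. Hence $\gamma'$ takes its values in

$$P=\{\,v\in E:\ x(v)\in S,\quad \pi Fv\in\mathbb Rb,\quad z_j(v)=0\text{ and }w^j(v)=0\text{ for }j\notin J\,\}.$$

Since $\pi F\gamma'=b\neq0$, the subspace $N=P\cap\ker\pi F$ is a hyperplane of $P$. We distinguish two cases.

*Case 1: the restrictions to $N$ of the forms $r_j(\Lambda)$, $j\in J$, are independent for generic $\Lambda$.* This includes $J=\emptyset$. Fix a parameter value $s_0$. For generic $\Lambda$ there is then a vector $v\in\gamma'(s_0)+N$ with $r_j(\Lambda)v=0$ for all $j\in J$. The remaining forms $r_j(\Lambda)$ vanish on $P$. Thus $v\in T_\Lambda$, $x(v)\in S$ and $\pi Fv=b$. By (9), a fixed representative of $b$ lies in $V_\Lambda(S)$ for generic $\Lambda$, and hence in $S^+=S$. This contradicts $b\ne0$.

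*Case 2: these restrictions are dependent for generic $\Lambda$.* Apply Lemma 3.2 in the dual space of $N$. It gives a nonempty set $I\subset J$ such that the forms $w^j,z_j^a$ with $j\in I$ span a space of dimension $|I|-1$ on $N$. On $P$ they span a space of dimension at most $|I|$. The curve $(z_j(\gamma),w^j(\gamma))_{j\in I}$ is therefore an $I$-curve in an affine subspace of dimension at most $|I|$. This contradicts nondegeneracy. ∎

The second lemma says that the actual slopes behave like generic ones in every rank computation. This is not automatic, since different blocks may have dependent arguments.

**Lemma 4.6.** *For every subspace $P\subset E$, the equality $\dim(P\cap T_\xi)=\min_\Lambda\dim(P\cap T_\Lambda)$ holds on an open dense subset of $\mathcal M$.*

*Proof.* Openness follows from semicontinuity. Take any nonempty open subset of $\mathcal M$, and shrink it until $e=\dim(P\cap T_\xi)$ is constant. Let $J$ be the set of $j$ for which $z_j$ does not vanish on $P\cap T_\xi$. Shrinking to a neighbourhood of a point where $J$ is maximal, we may assume that $J$ is constant too.

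The projection $\mathcal M\to E/P$ now has constant rank. Its local fibre $W$ through a point $\xi$ is a connected manifold of dimension $e$, with tangent spaces $P\cap T_{\xi'}$, $\xi'\in W$. For $j\notin J$, both $z_j$ and $w^j$ are constant on $W$. Hence $W\subset\xi+P'$, where

$$P'=\{\,v\in P:\ z_j(v)=0\text{ and }w^j(v)=0\text{ for }j\notin J\,\}.$$

We claim that

$$e\le\dim P'-|J|.\tag{10}$$

This is clear if $J=\emptyset$. Otherwise choose $v\in P\cap T_\xi$ with $z_j(v)\neq0$ for all $j\in J$. Choose a subspace $Q\subset P'$ of codimension $e-1$ that meets $P\cap T_\xi$ exactly in $\mathbb Rv$. Then $\xi+Q$ is transversal to $W$ inside $\xi+P'$, and their intersection is locally a curve tangent to $v$. Its components indexed by $J$ form a $J$-curve in an affine subspace of dimension at most $\dim Q$. Nondegeneracy gives $\dim Q\ge|J|+1$, which is (10).

On $P'$, only the forms $r_j(\Lambda)$ with $j\in J$ can be nonzero. For every $\Lambda$ we therefore have

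$$\dim(P\cap T_\Lambda)\ \ge\ \dim(P'\cap T_\Lambda)\ \ge\ \dim P'-|J|\ \ge\ e.$$

So $e$ is the minimum. ∎

***Necessity.*** Consider any system $\dot\xi=g(\xi,v)$, and a map $\Psi$ from an open subset of its jet space to $\mathcal D$ that takes trajectories to trajectories of (2). We claim that

$$\pi x\circ\Psi\ \text{ is locally a function of the state }\xi\text{ alone.}\tag{11}$$

Otherwise, apply Theorem 3.1 to $X=\pi x\circ\Psi$. Since $\dot X=\pi f\circ\Psi$, the image of the resulting curve under $\Psi$ contradicts Lemma 4.5 for $S=S_n$.

If $\Psi$ is a parameterization, its source has no state, so $\pi x\circ\Psi$ is locally constant. As $x\circ\Psi$ is a submersion, this forces $S_n=\mathbb R^n$. Thus (e) implies (a). The implications (b) ⇒ (c) ⇒ (d) ⇒ (e) follow from Section 2.

***Sufficiency.*** We prove the decomposition in Theorem 4.4. For $k=n$ it gives (a) ⇒ (b). Discarding a state whose derivative is unconstrained, as we do below, is the reduction step of Schlacher and Schöberl (2007).

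*Step 1: Regular points are dense.* Each linear map in Section 4.2 is the restriction to $T_\Lambda$ of a fixed linear map on $E$. If $P$ is the kernel of that fixed map, the rank of the restriction is $n+m-\dim(P\cap T_\Lambda)$. By Lemma 4.6, the regular points form an open dense set. Near such a point, the maps $(x^{>i},f^{>i})$ and $(x^i,x^{>i},f^{>i})$ have the constant ranks $\rho_i$ and $\rho_i'$.

*Step 2: The ranks.* Let $1\le i\le k$. By (5) and (9), for generic $\Lambda$ there is a vector $v\in T_\Lambda$ with

$$x^i(v)=0,\qquad x^{>i}(v)=0,\qquad F^{>i}v=0,\qquad F^iv=1.$$

Hence appending $F^i$ raises the rank, that is, $\rho_{i-1}=\rho_i'+1$. Summing over $i$ gives

$$\rho_0=\rho_k+k+|Y|.\tag{12}$$

Write $\rho_k=n-k+r$. The local image $\mathcal C$ of $(x^{>k},f^{>k})$ is a manifold of dimension $\rho_k$ that submerses onto the space of $x^{>k}$. It is therefore a control system with $r$ inputs. Since $\rho_0\le n+m$, equation (12) gives $r\le m$.

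*Step 3: The triangular form.* For $i\le k$ with $i\notin Y$, appending $x^i$ does not raise the constant rank $\rho_i$. Locally, therefore, $x^i=g_i(x^{>i},f^{>i})$ for a smooth function $g_i$. The local image $\mathcal C_0$ of $(x,f)$ is thus contained in the set defined by

$$(x^{>k},\dot x^{>k})\in\mathcal C,\qquad x^i=g_i(x^{>i},\dot x^{>i})\quad(i\le k,\ i\notin Y).\tag{13}$$

This set is a manifold. Its free coordinates are a point of $\mathcal C$, the $x^i$ with $i\in Y$, and $\dot x^1,\dots,\dot x^k$. By (12), it has the same dimension as $\mathcal C_0$. The two manifolds therefore coincide near the point considered.

*Step 4: The inputs.* By the choice of $\tilde u$, the map $(x,u)\mapsto(x,f,\tilde u)$ is a local diffeomorphism to $\mathcal C_0\times\mathbb R^{n+m-\rho_0}$. So trajectories of (2) correspond locally to solutions of (13) together with an arbitrary function $\tilde u(t)$.

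Solve (13) successively for $i=k,\dots,1$. This expresses $x$, and then $u$, through finitely many derivatives of a trajectory of the core and of the functions (7). It places no restriction on either. By (12), the number of functions in (7) is $|Y|+n+m-\rho_0=m-r$. This is the asserted equivalence. For $k=n$ the core is trivial and (7) is a flat output, which completes the proof of Theorem 4.3.

*Step 5: Invariance of the core.* Suppose that two systems (2) with nondegenerate blocks are equivalent near regular points. By Step 4, the second is equivalent to a system whose state is the state of its core. By (11), the core state of the first is a function of the core state of the second. The same holds with the roles exchanged. These functions are mutually inverse and take trajectories to trajectories, so they match the two manifolds $\mathcal C$. This is the argument of Pomet (2009) for systems that are not ruled. ∎

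## 5. Examples

### 5.1. A system with one nonlinearity

We return to (3), with the standard basis $e_1,\dots,e_5$ and $e=e_1+e_2+e_3$. We have $S_1=\operatorname{span}\{e_4,e_5\}$ and

$$V_\Lambda(S_1)=S_1+\operatorname{span}\{e,\ e_1+\Lambda e_2\}.$$

The last vector moves with $\Lambda$, so $S_2=S_1+\mathbb Re$. Next,

$$V_\Lambda(S_2)=S_2+\operatorname{span}\{e_1+\Lambda e_2,\ (1-c)e_3\}.$$

For $c\ne1$ we obtain $S_3=\mathbb R^5$. A flat output is $y^1=x^1-x^2$, $y^2=x^3-x^1$, wherever $\sigma'(x^4)\ne1$. Indeed,

$$\dot y^1=x^4-\sigma(x^4),\qquad \dot y^2=(1-c)x^1+cy^1-x^4.$$

For $c=1$ we obtain $S_3=S_2$. These two equations, with input $x^4$, then form the core. Thus (3) is nowhere dynamic feedback linearizable, for every $\sigma$ that is affine on no interval.

### 5.2. Sparsity patterns

Take a directed graph whose vertices are the states and inputs, with no edge entering an input. Consider the system

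$$\dot x^i=\varphi_i(\text{the variables with an edge into }x^i),\qquad i=1,\dots,n.\tag{14}$$

Colour the inputs black and the states white. Consider the bipartite graph formed by the edges from black to white vertices. Colour a white vertex black if it is covered by every maximum matching of this graph, and repeat.

**Corollary 5.1.** *For nondegenerate $\varphi_i$, the system (14) is flat if and only if all vertices become black. In that case, a flat output can be chosen among the states and inputs.*

*Proof.* Let $S$ be spanned by the coordinate vectors of the black states. Then $V_\Lambda(S)/S$ is the column space of a matrix whose rows are the white vertices and whose columns are the black vertices. Its nonzero entries are independent indeterminates.

Rescaling rows preserves genericity, so $S^+$ is invariant under diagonal matrices and is again a coordinate subspace. A coordinate vector lies in the column space exactly when deleting its row lowers the rank. The generic rank is the size of a maximum matching (Edmonds, 1967). Hence the colouring computes (4), and the basis of Section 4.2 can be taken to be a permutation of the standard one. ∎

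The rule extends the zero forcing rule of strong structural controllability (Monshizadeh et al., 2014), in which a black vertex with a single white out-neighbour colours that neighbour.

Consider the following pattern, which contains the extended chained form underlying Gstöttner et al. (2020):

$$\dot x^1=\varphi_1(u^2),\qquad \dot x^i=\varphi_i(x^1,\dots,x^{i+1},u^2)\quad(1<i<n),\qquad \dot x^n=\varphi_n(x,u^1,u^2).$$

The states become black in the order $x^n,\dots,x^1$, so the pattern is structurally flat.

Now let one function $\varphi_i$ depend in addition on a variable $x^j$, where $2\le i\le j-2$. Once $x^n,\dots,x^j$ are black, only $u^2$ and $x^j$ have white out-neighbours. Those of $x^j$ are $x^{j-1}$ and $x^i$. Every white vertex is then avoided by some matching of size two, and the colouring stops. A single violation of this kind thus rules out flat outputs of every order.

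The test also bounds the number of inputs from below. By Step 2, the number $\rho_i-(n-i)$ does not increase with $i$, and it is at most $m$ for $i=0$. A flat pattern therefore has an ordering of its states such that, for every $i$, no matching from $\{x^1,\dots,x^i\}$ to $\{x^{i+1},\dots,x^n\}$ has more than $m$ edges.

Suppose that the states are coupled in both directions along an undirected graph of maximum degree $\Delta$, in which every bisection cuts at least $\beta$ edges. By König's edge colouring theorem, flatness requires $m\ge\beta/\Delta$. For expanders of bounded degree, this is a fixed fraction of $n$. In contrast, one input makes any connected undirected network with self-loops structurally controllable (Lin, 1974).

### 5.3. Recurrent neural networks

Consider $n\ge2m$ neurons, of which the first $m$ are driven:

$$\dot x=-x+W\sigma(x)+\begin{pmatrix}I_m\\0\end{pmatrix}u.$$

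The activation $\sigma$ acts componentwise and is generic in the sense of Proposition 4.2(2). Assume that $W$ is invertible and that any $m$ rows of its lower left $(n-m)\times m$ block $W_{21}$ are independent. Then *the network is flat if and only if $n\le3m$.*

Here $\Lambda$ is a diagonal matrix, and we denote its lower block by $\Lambda_{22}$. We find $S_1=\mathbb R^m\times0$ and $S_2=S_1\oplus WS_1$. Let $\kappa$ be $W^{-1}$ followed by the projection onto the last $n-m$ coordinates. Its kernel $WS_1$ lies in $S_2$. With the $m$-dimensional space $U=\kappa(S_1)$, we have

$$\kappa(S_2)=U,\qquad \kappa\big(V_\Lambda(S_2)\big)=U+\operatorname{im}(\Lambda_{22}W_{21}).$$

We identify $U$ with a matrix whose columns are a basis.

If $n\le3m$, choose $m$ independent rows of $U$. Let $\Lambda_{22}$ be zero on these rows and one on the others. Then $(\Lambda_{22}W_{21}\mid U)$ has rank $n-m$. The same holds for generic $\Lambda$, so $S_3=\mathbb R^n$.

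If $n>3m$, take any $b\notin U$ and choose $m+1$ independent rows of $(U\mid b)$. Let $\Lambda_{22}$ be one on $m$ other rows and zero elsewhere. Then $(\Lambda_{22}W_{21}\mid U\mid b)$ has rank $2m+1$, and the same holds for generic $\Lambda$. So $b\notin\kappa(V_\Lambda(S_2))$ for generic $\Lambda$, and $S_3=S_2\ne\mathbb R^n$. The states with pairwise distinct components are dense, so the network is nowhere dynamic feedback linearizable.

## Appendix A. Supplements

### Proof of Theorem 3.1

Let $l\ge0$ be the largest integer such that the partial derivative of $X$ with respect to some component $v_a^{(l)}$ does not vanish identically. Choose a point where $b=\partial X/\partial v_a^{(l)}\ne0$, and vary only the coordinate $s=v_a^{(l+1)}$. By the maximality of $l$, the function $X$ and its partial derivatives do not depend on $s$. In the total derivative $\dot X$, the coordinate $s$ therefore occurs only in the term $sb$. ∎

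### Proof of Lemma 3.2

Over the field $\mathbb R(\Lambda)$ there is a relation $\sum_{l\in I}c_lr_l=0$. By minimality, all $c_l$ are nonzero and the $r_l$ span a space of dimension $|I|-1$. Differentiating the relation with respect to $\Lambda_{ja}$, for $j\in I$, gives

$$c_jz_{ja}=\sum_{l\in I}\frac{\partial c_l}{\partial\Lambda_{ja}}\,r_l.$$

So every $z_{ja}$, and hence every $w_j$, lies in the span of the $r_l$. The reverse inclusion is obvious. Real vectors have the same rank over $\mathbb R$ and over $\mathbb R(\Lambda)$, which proves the claim. ∎

### Proof of Proposition 4.2

*Parts 1 and 2.* Fix $I$, and put $\iota=|I|$ and $d_I=\sum_{j\in I}d_j$. Suppose that an $I$-curve for the perturbed blocks lies in an affine subspace of dimension $\iota$ of $\mathbb R^{d_I+\iota}$.

Use as parameter $s$ a component of the arguments with nonzero derivative, shifted to vanish at the base point. Complete it to $\iota$ coordinates that are independent on the subspace. There are finitely many such choices. For each of them, the base arguments and the derivatives of the curve of orders $1,\dots,\nu$ are determined by the following data:

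- the $d_I$ numbers $z_j(0)$;
- the $\iota d_I$ slopes expressing the other coordinates through the chosen ones;
- the $(\iota-1)\nu$ derivatives of the chosen coordinates other than $s$.

These data range over an open set on which $z_j'(0)\ne0$ for all $j\in I$. They satisfy the $\iota\nu$ equations

$$\frac{\mathrm d^l}{\mathrm ds^l}\Big|_{s=0}\Big(w^j(s)-(\varphi_j+p_j)(z_j(s))\Big)=0,\qquad j\in I,\quad l=1,\dots,\nu.$$

The equations are affine in the polynomials, and their linear parts are independent. In part 1, choose a component of $z_j$ with nonzero derivative. Polynomials of degree at most $\nu$ in that component produce arbitrary derivatives of orders $1,\dots,\nu$ along the curve. In part 2, Hermite interpolation gives a single polynomial $p$ with arbitrary $\nu$-jets at the distinct points $z_j(0)$.

Let $M$ be the dimension of the space of polynomial perturbations. The pairs of perturbations and data satisfying the equations form a manifold of dimension

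$$M+d_I+\iota d_I+(\iota-1)\nu-\iota\nu=M+(\iota+1)d_I-\nu<M.$$

Its projection to the space of perturbations has measure zero. Taking the finite union over all $I$ and all choices of coordinates proves both parts.

*Part 3.* The argument combines Theorem 3.3 with a count of linear relations, as in Zilber (2003). Suppose that an $I$-curve lies in an affine subspace of dimension $|I|$. For $j\in I$, let $\ell_{ja}$ and $\ell_j$ be the Taylor series of $\log z_j^a(s)$ and $\log w^j(s)$, taken modulo constants. Let $L$ be their span over $\mathbb Q$, and put $N=\dim_{\mathbb Q}L$. Then $N\ge1$. Let $N'$ be the dimension of their span over $\mathbb R$.

The kernel $K$ of the natural map $L\otimes_{\mathbb Q}\mathbb R\to\mathbb R[[s]]/\mathbb R$ has dimension $N-N'$. It contains the vectors

$$r_j=\ell_j\otimes1-\sum_a\ell_{ja}\otimes\alpha_{ja},\qquad j\in I.$$

We show that these vectors are independent. The exponents are algebraically independent, so every subfamily of the $r_j$ has its generic rank. If $I'$ indexed a minimal dependent subfamily, Lemma 3.2 would show that the $r_j$ with $j\in I'$ span a space containing every $\ell_{ja}\otimes1$ with $j\in I'$. These vectors would lie in $K$, so the Taylor series of $z_j$ would be constant for $j\in I'$. This contradicts $z_j'(0)\neq0$. Hence $N-N'\ge|I|$.

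Choose $N$ of the logarithms that form a basis of $L$. They generate a field of transcendence degree at most $N'$. Their exponentials are coordinates of the curve, so they generate a field of transcendence degree at most $|I|$. Theorem 3.3 now gives $N+1\le N'+|I|\le N$, a contradiction. ∎
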